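\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\ANasdim}{AN-asdim}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Universal spaces for Assouad--Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complete separable metric space $\UU_n$ of Assouad--Nagata dimension $n$ that is coarsely universal for asymptotic dimension $n$, uniformly universal for uniform dimension $n$, and contains every separable space of Assouad--Nagata dimension at most $n$ with only polylogarithmic distortion of distances. For $n\ge1$ this is optimal up to the power of the logarithm. Moreover, no space of finite asymptotic Assouad--Nagata dimension contains quasi-isometric copies of all bounded degree graphs of dimension one. If the constant in the definition of the dimension is fixed, an isometrically universal space of dimension $n$ exists.
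\end{abstract}
\maketitle

\section{Introduction}

We study how faithfully all separable spaces of dimension $n$ can be placed in a single one. Dranishnikov and Zarichnyi~\cite{DZ} found a coarsely universal space for proper spaces with asymptotic dimension $\asdim\le n$. Bell and Nag\'orko~\cite{BN} found one space that is both coarsely universal for separable spaces with $\asdim\le n$ and uniformly universal for separable spaces with uniform dimension $\udim\le n$. Another approach to coarse universality is given in~\cite{DLS}. These theorems do not bound the distortion of the embeddings, and \cite[Question~1.3]{BN} asks for an analog for the asymptotic Assouad--Nagata dimension $\ANasdim$. We write $\dim_N$ for the Assouad--Nagata dimension at all scales, and we put $\lg t=2+|\log t|$.

Our main theorem adds c) and d) to the theorem of Bell and Nag\'orko.

\begin{theorem}\label{main}
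For every $n\ge0$ there are a number $p_n$ and a complete separable metric space $\UU_n$ with
\[
\dim_N\UU_n=\ANasdim\UU_n=\asdim\UU_n=\udim\UU_n=n
\]
such that the following holds for every separable metric space $X$.
\begin{enumerate}
\item[a)] If $\asdim X\le n$, then $X$ embeds coarsely in $\UU_n$.
\item[b)] If $\udim X\le n$, then $X$ embeds uniformly in $\UU_n$.
\item[c)] If $\dim_NX\le n$, then there are $f\colon X\to\UU_n$ and $A\ge1$ with
\[
\frac{d(x,y)}{A\,(\lg d(x,y))^{p_n}}\le d(f(x),f(y))\le d(x,y)\qquad(x\ne y).
\]
If only $\ANasdim X\le n$, the same is true up to an additive constant.
\item[d)] If $X$ has a Lipschitz light map to $\R^n$, then $X$ has a bi-Lipschitz embedding in $\UU_n$. In particular, if $\dim_NX\le n$, then so does $(X,d^\alpha)$ for every $0<\alpha<1$.
\end{enumerate}
\end{theorem}

One would like to remove the logarithm from c). For $n=0$ we have $p_0=0$, in agreement with the universal ultrametric spaces of~\cite{BDHM0}. For $n\ge1$ it cannot be removed, even if the target is allowed a larger dimension.

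\begin{theorem}\label{lower}
Let $n\ge1$ and let $Y$ be any metric space with $\ANasdim Y\le n$.
\begin{enumerate}
\item There is a connected graph $X$ of bounded degree and bounded treewidth, with $\dim_NX=1$, that has no quasi-isometric embedding in $Y$.
\item There are $\alpha>0$ and a separable space $X$ with $\dim_NX\le n$ such that no map $f\colon X\to Y$ satisfies, for a constant $A$ and all $x\neq y$,
\begin{equation}\label{bad}
\frac{d(x,y)}{A\,(\lg d(x,y))^{\alpha}}-A\le d(f(x),f(y))\le A\,d(x,y)+A.
\end{equation}
\end{enumerate}
\end{theorem}

Thus the question of Bell and Nag\'orko has a negative answer for quasi-isometric embeddings when $n\ge 1$, and c) is best possible apart from the value of $p_n$. The obstruction lies in the constant that appears in the definition of the dimension. We say that a space of dimension at most $n$ with constant $c$ has \emph{type $(n,c)$}; see Section~2.

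\begin{theorem}\label{iso}
For $n\ge0$ and $c\ge1$ there is a complete separable space $U(n,c)$ of type $(n,8c+48)$ that contains an isometric copy of every separable metric space of type $(n,c)$.
\end{theorem}

Isometric universality for covering dimension was studied by Iliadis~\cite{Il}. We take $\UU_n=U(n,n+4)$, so the work in Theorem~\ref{main} is to bring the constant down to $n+4$ by a change of metric. Our tool is a $1$-Lipschitz map to $\R^n$ that is light up to a logarithmic factor. Lipschitz light maps were introduced by Cheeger and Kleiner~\cite{CK}. David~\cite{Da} constructed them on snowflakes, which gives the second sentence of d), and coarsely light maps to $\R^n$ are constructed in~\cite{HP}.

The lower bounds use the familiar principle that a Lipschitz map is rigid near a segment that it stretches almost maximally~\cite{Pr,BK,LR}. Eriksson-Bique and Garg~\cite{EG} recently used this principle to rule out a bi-Lipschitz universal element in certain classes of doubling trees.

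We make no attempt to optimize the exponent $p_n=13(11^n-1)/5$.

\begin{question}
What is the infimum of the exponents for which c) can hold? Is it bounded independently of $n$?
\end{question}

\section{Preliminaries}

Throughout, $\R^n$ carries the maximum norm $|\cdot|$ and products carry the maximum metric.

\subsection{Colorings}

\begin{definition}
An \emph{$s$-chain} is a finite sequence of points in which consecutive points are at distance at most $s$. An \emph{$(s,t)$-coloring} is a coloring of the points in which every monochromatic $s$-chain has diameter at most $t$. Its \emph{classes} are the equivalence classes of the relation of being joined by such a chain. A space has \emph{type $(n,c)$} if for every $s>0$ it has an $(s,cs)$-coloring with the colors $0,\dots,n$.
\end{definition}

Classes have diameter at most $t$, and distinct classes of one color are at distance at least $s$. The following standard lemma translates between colorings and covers.

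\begin{lemma}\label{covers}
An $(s,t)$-coloring with $n+1$ colors gives an open cover with multiplicity at most $n+1$, Lebesgue number $s/2$ and mesh at most $t+s$. A cover with multiplicity at most $n+1$, Lebesgue number $\lambda$ and mesh $t$ gives an $(s,t)$-coloring with $n+1$ colors, where $s=\lambda/(7n+7)$.
\end{lemma}
\begin{proof}
For the first claim take the open $s/2$-neighborhoods of the classes. For the second, list the numbers $\min(\lambda/3,\dist(x,X\setminus U))$, for $U$ in the cover, as $u_0\ge u_1\ge\cdots$, padding with zeros. Then $u_0=\lambda/3$ and $u_{n+1}=0$. Color $x$ by an $i\le n$ with $u_i-u_{i+1}>2s$. The members that give the $i+1$ largest values contain $x$, and they do not change along a monochromatic $s$-chain.
\end{proof}

So the four dimensions are described by colorings with $n+1$ colors. We have $\dim_NX\le n$ if $X$ has type $(n,c)$ for some $c$, and $\ANasdim X\le n$ if for some $c$ and $s_0$ there are $(s,cs)$-colorings for all $s\ge s_0$. In the latter case a maximal $s_0$-separated subset has type $(n,c)$; we call it a \emph{net}. We have $\asdim X\le n$ if for each $s$ there is an $(s,t)$-coloring for some $t<\infty$, and $\udim X\le n$ if for each $t>0$ there is one for some $s>0$. All four dimensions of $\R^n$ equal $n$.

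\begin{lemma}\label{Rn}
The space $\R^n$ has type $(n,n)$.
\end{lemma}
\begin{proof}
By scaling let $s=1$. Give $x$ a color $i$ such that no coordinate of $x$ lies in $[i,i+1)+(n+1)\Z$. Each coordinate excludes only one color. Along a $1$-chain of color $i$, each coordinate stays in an interval of length $n$.
\end{proof}

\subsection{Grids and graphs}

An $m$-dimensional \emph{grid} in a pseudometric space is a map from a box $\prod_{i=1}^m\{0,\dots,M_i\}$ into the space. Its \emph{step} is the largest distance between the images of two points at distance $1$. Its \emph{width} is the least distance between the images of two points on opposite faces.

\begin{lemma}\label{hex}
In a space of type $(n,c)$, the width of an $(n+1)$-dimensional grid is at most $c$ times its step.
\end{lemma}
\begin{proof}
By repeating points we may assume that the box is a cube. Pull back an $(s,cs)$-coloring, where $s$ exceeds the step. The Hex theorem~\cite{Ga} says that in every coloring of $\{0,\dots,M\}^{n+1}$ with $n+1$ colors, some monochromatic $1$-chain joins opposite faces. Hence the width is at most $cs$.
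\end{proof}

A graph with positive edge lengths is regarded as its vertex set with the path metric. We use the following theorem of Liu~\cite{Li}; see also Distel~\cite{Di}.

\begin{theorem}\label{liu}
For every $w$ there is $c$ such that every finite connected graph of treewidth at most $w$, with arbitrary positive edge lengths, has type $(1,c)$.
\end{theorem}

To \emph{concatenate} a sequence of finite connected graphs is to join each to the next by one edge of length $1$. This does not change distances within the graphs. If their treewidths are bounded, the result has $\dim_N\le1$, by Theorem~\ref{liu} and compactness of the space of colorings.

To \emph{attach} a graph $W$ to an edge $xy$ is to add a new copy of $W$ and join its vertices to both $x$ and $y$. A graph built from one edge by finitely many attachments of graphs of treewidth at most $w$ has treewidth at most $w+2$. Indeed, add $x$ and $y$ to every bag of a tree-decomposition of $W$, and link one of these bags to an old bag containing $x$ and $y$.

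\section{Changes of metric}

\subsection{Concave changes}

The first lemma is a standard device, cf.~\cite{BDHM}.

\begin{lemma}\label{concave}
If $\asdim X\le n$ and $\udim X\le n$, then there is a concave homeomorphism $\omega$ of $[0,\infty)$ such that $(X,\omega\circ d)$ has type $(n,4)$.
\end{lemma}
\begin{proof}
Starting from $s_0=1$, choose $s_j$, $j\in\Z$, so that $s_{j+1}\ge3s_j$ and $X$ has an $(s_j,s_{j+1})$-coloring with $n+1$ colors. Use $\asdim$ to go up and $\udim$ to go down. Let $\omega(s_j)=2^j$, with linear interpolation. The slopes decrease, so $\omega\circ d$ is a metric. If $2^{j-1}<s\le2^j$, the $j$th coloring is an $(s,4s)$-coloring for this metric.
\end{proof}

\subsection{Chain metrics}

Let $G\colon X\to\R^q$ be a map. A \emph{$(G,s)$-chain} is an $s$-chain whose image under $G$ has diameter at most $s$. A Lipschitz map $G$ is \emph{Lipschitz light} if there is $A$ such that every $(G,s)$-chain has diameter at most $As$. In the spirit of~\cite{CK}, put
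\[
\rho_G(x,y)=\inf\{s:\text{ some $(G,s)$-chain joins $x$ to $y$}\}.
\]

\begin{lemma}\label{chain}
If $G\colon X\to\R^n$ is $1$-Lipschitz, then $\rho_G$ is a pseudometric of type $(n,n+4)$ and $\rho_G\le d$.
\end{lemma}
\begin{proof}
A $(G,s)$-chain followed by a $(G,t)$-chain is a $(G,s+t)$-chain, which gives the triangle inequality. Clearly $|G(x)-G(y)|\le\rho_G(x,y)\le d(x,y)$. Pull back an $(s,ns)$-coloring of $\R^n$. The image of a monochromatic $s$-chain for $\rho_G$ has diameter at most $ns$. Filling in each of its steps with a $(G,2s)$-chain produces a $(G,(n+4)s)$-chain.
\end{proof}

\subsection{Almost light maps}

We build $G$ one coordinate at a time, and each coordinate saves one color. The next notion is a version of the dimension of a map from~\cite{BDLM}.

\begin{definition}
A $1$-Lipschitz map $G\colon X\to\R^q$ is \emph{$(k,p)$-controlled} if there is $A\ge1$ such that, with $\kappa(s)=A(\lg s)^p$, for every $s>0$ there is a coloring $\chi_s\colon X\to\{0,\dots,k\}$ whose monochromatic $(G,s)$-chains have diameter at most $\kappa(s)s$.
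\end{definition}

The point of the following lemma is that a color can be saved at one scale with an arbitrarily small increase of the Lipschitz constant.

\begin{lemma}\label{onescale}
Let $G$, $\kappa$ be as in the definition, with $k\ge1$. Let $g\colon X\to\R$ be $L$-Lipschitz, $L\le1$. For $s>0$ and $0<\e\le1/2$ put
\[
K=\kappa(s)+2,\qquad \delta=\e s/10,\qquad S=200K^2s/\e^2 .
\]
There are an $(L+4\e)$-Lipschitz function $g'$ with $|g'-g|\le8Ks/\e$, and a coloring with $k$ colors whose monochromatic $((G,g'),\delta)$-chains have diameter at most $(\kappa(S)+2)S$.
\end{lemma}
\begin{proof}
For $t>0$ let $\varphi_t(x)=\min(t/4,\dist(x,\chi_t^{-1}(0)))$ and $\chi'_t=\max(\chi_t,1)$. We first observe:
\begin{itemize}
\item[$(*)$] a $\chi'_t$-monochromatic $(G,t/2)$-chain $C$ with $\diam\varphi_t(C)<t/4$ has diameter at most $(\kappa(t)+1)t$.
\end{itemize}
Indeed, if $\chi_t$ does not vanish on $C$, then $C$ is $\chi_t$-monochromatic. Otherwise $\varphi_t<t/4$ on $C$, and moving each point by less than $t/4$ gives a $(G,t)$-chain of color $0$.

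Put $r=2Ks/\e$ and $a=\e/(10K)$, so that $aS=10r$. Let $\sigma\colon\R\to\R$ be the continuous function equal to $ir$ on each \emph{flat} interval $[ir,(i+\e)r]$, $i\in\Z$, and linear in the gaps between them. It is $(1+2\e)$-Lipschitz and moves points by at most $\e r$. The function
\[
g'=\sigma\circ g+a\varphi_S+\e\varphi_s
\]
is $(L+4\e)$-Lipschitz, and $|g'-g|\le4r$. Let $F$ be the preimage under $g$ of the flat intervals. Color $F$ by $\chi'_s$ and $X\setminus F$ by $\chi'_S$. Let $C$ be a monochromatic $((G,g'),\delta)$-chain.

We claim that a run $C'$ of consecutive points of $C$ lying in $F$ has diameter at most $(K-1)s$. A shortest counterexample has diameter at most $(K-1)s+\delta\le Ks$. The gaps are longer than $\delta$, so $\sigma\circ g$ is constant on $C'$. Hence
\[
\e\diam\varphi_s(C')\le\delta+aKs<\e s/4,
\]
and $(*)$ gives a contradiction.

If $C\subset F$ we are done. Otherwise the points of $C\setminus F$, taken in order, form a $Ks$-chain $C''$, and every point of $C$ is within $Ks$ of it. Since $Ks<\e r$, the set $g(C'')$ lies in one gap. Hence
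\[
a\diam\varphi_S(C'')\le\delta+r+\e s/4\le2r<aS/4.
\]
By $(*)$ we get $\diam C\le(\kappa(S)+1)S+2Ks\le(\kappa(S)+2)S$.
\end{proof}

\begin{lemma}\label{allscales}
If $G$ is $(k,p)$-controlled and $k\ge1$, then there is $g\colon X\to\R$ such that $(G,g)$ is $(k-1,11p+26)$-controlled.
\end{lemma}
\begin{proof}
Put $Q=4p+12$, $B=A+Q+200$, and for $j\in\Z$ put $T_j=B(|j|+1)$. Define $s_j$ by $s_0=1$ and $s_j=T_j^Qs_{j-1}$. Then $\lg s_j\le2+Q|j|\log T_j\le T_j^2$. We use Lemma~\ref{onescale} with $s=s_j$ and $\e=\e_j=T_j^{-2}$, and note that $\sum_j4\e_j\le1$. Its parameters satisfy
\[
K_j\le T_j^{2p+1},\qquad T_j^{-3}s_j\le\delta_j\le s_j\le S_j\le T_j^{4p+7}s_j,\qquad \lg S_j\le T_j^3 .
\]
So the function moves by at most $e_j=T_j^{2p+4}s_j$, and the bound on diameters is at most $T_j^{7p+8}s_j$. Since $T_{j-1}\le T_j^2$, we have $e_{j-1}\le T_j^{-4}s_j\le\delta_j/8$. Also $\delta_{j-1}\le\delta_j/2$. Therefore $\sum_{i<j}e_i\le\delta_j/4$.

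Fix $J$, put $g_{J+1}=0$, and for $j=J,J-1,\dots$ obtain $g_j$ and a coloring $\chi^J_j$ from $g_{j+1}$ by Lemma~\ref{onescale}. The $g_j$ are $1$-Lipschitz and converge, as $j\to-\infty$, to a function $g^J$ with $|g^J-g_j|\le\delta_j/4$. Thus $\chi^J_j$-monochromatic $((G,g^J),\delta_j/2)$-chains have diameter at most $T_j^{7p+8}s_j$. Subtract constants so that all $g^J$ vanish at a base point. Take pointwise limits of $g^J$ and $\chi_j^J$ along a free ultrafilter as $J\to\infty$. We get a $1$-Lipschitz function $g$ and colorings for which, chains being finite, the same bound holds for $((G,g),\delta_j/4)$-chains and all $j\in\Z$.

Given $s$, choose $j$ with $\delta_{j-1}<4s\le\delta_j$. Then $s_j\le4sT_j^{Q+6}$, so the bound is at most $4sT_j^{11p+26}$. Finally $T_j$ is at most a constant times $\lg s$, because the $\delta_j$ grow at least geometrically.
\end{proof}

\begin{theorem}\label{remetrize}
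If $\dim_NX\le n$, then there are a metric $\rho$ on $X$ of type $(n,n+4)$ and a constant $A$ with $d/(A(\lg d)^{p_n})\le\rho\le d$, where $p_n=13(11^n-1)/5$.
\end{theorem}
\begin{proof}
The map $X\to\R^0$ is $(n,0)$-controlled. Applying Lemma~\ref{allscales} $n$ times gives a $(0,p_n)$-controlled map $G\colon X\to\R^n$. By Lemma~\ref{chain}, $\rho=\rho_G$ has type $(n,n+4)$. It is a metric, and $\rho\le d\le A\rho(\lg\rho)^{p_n}$ on pairs of distinct points. Taking logarithms gives $\lg\rho\le\lg d+\log A+p_n\log\lg\rho$. So $\lg\rho$ is at most a constant times $\lg d$.
\end{proof}

\section{Construction of the universal spaces}

Let $I=\{*\}\cup(\{0,\dots,n\}\times\mathbb N\times\mathbb N)$. The \emph{color} of $(i,t,l)\in I$ is $i$, and the color of $*$ is $0$. Let $E=C[0,1]\times c_0(\Z\times I)$, a separable Banach space, and fix a dense sequence $(q_l)$ in it. Put $q_*=0$ and $q_{(i,t,l)}=q_l$. For $a=(z,y)\in E$ define the $1$-Lipschitz functions
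\[
h_{j,*}(a)=2^{j-1}+y_{j,*},\qquad h_{j,\lambda}(a)=y_{j,\lambda}\quad(\lambda\ne*).
\]

\begin{definition}
The space $U(n,c)$ consists of the points $a\in E$ such that for all $j\in\Z$:
\begin{enumerate}
\item[(U1)] $h_{j,\lambda}(a)>0$ for at most one $\lambda$ of each color;
\item[(U2)] $h_{j,\lambda}(a)\ge2^{j-1}$ for some $\lambda$;
\item[(U3)] if $h_{j,\lambda}(a)>0$, then $\|a-q_\lambda\|\le(c+6)2^j$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{iso}]
Conditions (U1) and (U3) are closed. Given (U1), condition (U2) says that $\sup_\lambda h_{j,\lambda}(a)\ge2^{j-1}$, which is closed too. So $U(n,c)$ is complete and separable. Given $s$, let $2^{j-2}\le s<2^{j-1}$. For each $a$ choose $\lambda(a)$ as in (U2), and give $a$ its color. If $\|a-b\|\le s$, then $h_{j,\lambda(a)}(b)>0$. By (U1), $\lambda(a)$ is therefore constant along a monochromatic $s$-chain. By (U3), the chain has diameter at most $8(c+6)s$.

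Let $X$ be separable of type $(n,c)$ and let $x_0\in X$. By the Banach--Mazur theorem there is an isometric embedding $\iota\colon X\to C[0,1]$ with $\iota(x_0)=0$. For each $j$ take a $(2^j,c2^j)$-coloring. As in~\cite{BN}, we merge sets near the base point. Let $B_j$ be the closed ball of radius $4\cdot2^j$ about $x_0$. The \emph{base piece} of level $j$ has color $0$, and is the union of $B_j$ and all classes of color $0$ at distance less than $2^j$ from $B_j$. The \emph{ordinary pieces} are the non-empty sets $C\setminus B_j$, where $C$ is any other class; they keep the color of $C$. The pieces of level $j$ cover $X$, and those of one color are $2^j$-separated. In particular we can enumerate them.

For a piece $P$ of level $j$ put $\varphi_P(x)=\max(0,2^{j-1}-\dist(x,P))$. The base piece gets the name $\lambda(P)=*$. An ordinary piece gets a name $\lambda(P)=(i,t,l)$, where $i$ is its color, $t$ is its number, and $l$ is chosen below. Define $\Phi(x)=(\iota(x),y)$ by requiring $h_{j,\lambda(P)}(\Phi(x))=\varphi_P(x)$ for the pieces $P$ of level $j$, and $h_{j,\lambda}(\Phi(x))=0$ for unused names $\lambda$.

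At level $j$ finitely many coordinates of $y$ are non-zero, and they are bounded by $2^{j-1}$. They all vanish if $2^j\ge d(x,x_0)$. So $\Phi(x)\in E$ and $\Phi(x_0)=0$. The map $\Phi$ is isometric, since $\iota$ is isometric and the $\varphi_P$ are $1$-Lipschitz. Its values satisfy (U1) and (U2). They satisfy (U3) for $\lambda=*$, since the base piece lies within $(c+5)2^j$ of $x_0$.

It remains to choose $l$. For an ordinary piece $P$ of level $j$ let $r(P)=2^{-j}\dist(x_0,P)\ge4$, and pick $x_P\in P$ with $d(x_0,x_P)\le(r(P)+1)2^j$. Let $a_P$ be $\Phi(x_P)$ with the coordinates $y_{k,\lambda}$, $k\le j$, replaced by $0$. It depends only on the names of ordinary pieces $P'$ of levels $k>j$ with $\varphi_{P'}(x_P)>0$. For these,
\[
r(P')\le2^{j-k}(r(P)+1)+\tfrac12\le r(P)-1.
\]
So by induction on $\lfloor r(P)\rfloor$ we can choose $l$ with $\|q_l-a_P\|\le2^{j-1}$. If $\varphi_P(x)>0$, then
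\[
\|\Phi(x)-q_l\|\le d(x,x_P)+\|\Phi(x_P)-a_P\|+2^{j-1}\le(c+2)2^j.
\]
This is (U3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\UU_n=U(n,n+4)$. Its four dimensions are at most $n$. They equal $n$ because $\UU_n$ contains $\R^n$ by Lemma~\ref{Rn}.

As in~\cite{BN}, for a) replace $X$ by a maximal $1$-separated subset, and for b) replace $d$ by $\min(d,1)$. Then both $\asdim X$ and $\udim X$ are at most $n$, and we apply Lemma~\ref{concave} and Theorem~\ref{iso}. For c) apply Theorems~\ref{remetrize} and~\ref{iso} to $X$ or to a net in $X$. For d) rescale the Lipschitz light map $G$ to be $1$-Lipschitz. Then $\rho_G$ is bi-Lipschitz equivalent to $d$, and we apply Lemma~\ref{chain} and Theorem~\ref{iso}. The last assertion follows from David's theorem~\cite{Da}: if $\dim_NX\le n$ and $0<\alpha<1$, then $(X,d^\alpha)$ has a Lipschitz light map to $\R^n$.
\end{proof}

\section{Lower bounds}

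We now prove Theorem~\ref{lower}. Replacing $Y$ by a net changes only the constants of the maps considered, so we assume that $Y$ has type $(n,c)$, $c\ge1$. In both parts we force a grid that violates Lemma~\ref{hex}.

\subsection{Graphs of dimension one}

Let $m=n+1$ and fix an integer $M>3^mc$. A \emph{framed graph} is a graph, possibly uncountable, with a map $\pi$ from its vertices to $\R^m$ that separates the ends of each edge.

Let $\Gamma_0$ be the disjoint union, over all invertible linear maps $\pi$ of $\R^m$, of copies of $\{0,\dots,M\}^m$ framed by $\pi$, in which points at distance $1$ are adjacent. To build $\Gamma_k$, start with one framed edge and repeat the following countably many times. To every edge present, and for every homothety $H(z)=z_0+tz$ with $t>0$, attach a copy of $\Gamma_{k-1}$ framed by $H\circ\pi$. Omit the new edges whose ends have the same image. Finite subgraphs of $\Gamma_k$ have treewidth at most $(M+1)^m+2k$.

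\begin{definition}
Let $\nu$ be a norm on $\R^m$. A pseudometric $\rho$ on a framed graph, with values in $[0,\infty]$, is \emph{$\nu$-admissible} if it satisfies the conclusion of Lemma~\ref{hex} and
\[
|\pi(y)-\pi(x)|\le\rho(x,y)\le\nu(\pi(y)-\pi(x))\quad\text{for every edge }xy.
\]
It \emph{dominates} a linear functional $\xi$ if $\xi(\pi(u')-\pi(u))\le\rho(u,u')$ for all vertices $u,u'$.
\end{definition}

Both properties pass to pointwise limits.

\begin{lemma}\label{blowup}
Let $\rho$ be $\nu$-admissible on $\Gamma_k$, $k\ge1$. There is a norm $\nu'\le\nu$ with the following properties.
\begin{enumerate}
\item Every functional $\xi$ dominated by $\rho$ satisfies $\xi\le\nu'$.
\item If $\xi$ is the derivative of $\nu'$ at some point, then some $\nu'$-admissible pseudometric on $\Gamma_{k-1}$ dominates $\xi$ and all functionals dominated by $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
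For $v\ne0$ let $\nu'(v)$ be the supremum of $\rho(x,y)/t$ over the edges $xy$ and $t>0$ with $\pi(y)-\pi(x)=tv$. Each edge is the base of a triangle with apex at any prescribed position other than those of its ends. Hence there are edges in all directions, and $\nu'$ is subadditive. So $\nu'$ is a norm, $|\cdot|\le\nu'\le\nu$, and (1) holds.

Let $\xi$ be the derivative of $\nu'$ at $v$. For $\tau>0$ choose an edge $xy$ with $\pi(y)-\pi(x)=2tv$ and $\rho(x,y)\ge2t\nu'(v)-t\tau^2$. Let $u\mapsto\bar u$ be the copy of $\Gamma_{k-1}$ attached to it with $\pi(\bar u)=\pi(x)+tv+t\tau\pi(u)$. The pseudometric $\rho_\tau(u,u')=\rho(\bar u,\bar u')/(t\tau)$ is $\nu'$-admissible and dominates whatever $\rho$ dominates. For fixed $u,u'$ and $\tau\to0$, the inequality $\rho(\bar u,\bar u')\ge\rho(x,y)-\rho(x,\bar u)-\rho(\bar u',y)$ gives
\begin{align*}
\rho_\tau(u,u')&\ge\frac{2\nu'(v)-\tau^2-\nu'(v+\tau\pi(u))-\nu'(v-\tau\pi(u'))}{\tau}\\
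&=\xi(\pi(u')-\pi(u))+o(1).
\end{align*}
Take a pointwise limit of $\rho_\tau$ along an ultrafilter.
\end{proof}

\begin{lemma}\label{none}
For every norm $\nu$, some finite subgraph of $\Gamma_m$ carries no $\nu$-admissible pseudometric.
\end{lemma}
\begin{proof}
Otherwise, by compactness, $\Gamma_m$ carries one. Apply Lemma~\ref{blowup} $m$ times. We get norms $\nu_1\ge\dots\ge\nu_m$ with dual unit balls $B_1\supset\dots\supset B_m$, and functionals $\xi_1,\dots,\xi_m$ with $\xi_1,\dots,\xi_i\in B_i$. Let $L_i$ be the span of $\xi_1,\dots,\xi_i$. A norm is differentiable on a dense set, so $B_i$ is the closed convex hull of the derivatives of $\nu_i$. We can therefore choose $\xi_i$ so that
\[
\dist(\xi_i,L_{i-1})\ge\tfrac12\max_{\xi\in B_i}\dist(\xi,L_{i-1})>0.
\]
If $\xi=\sum_{j\le i}a_j\xi_j\in B_i$, then $|a_i|\le2$ and $\xi-a_i\xi_i\in3B_i\subset3B_{i-1}$. By induction $\sum|a_j|\le3^i-1$. Hence $\nu_m\le3^m\max_i|\xi_i|$.

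The final pseudometric on $\Gamma_0$ is $\nu_m$-admissible and dominates all $\xi_i$. The component of $\Gamma_0$ framed by the inverse of $(\xi_1,\dots,\xi_m)$ is thus a grid of step at most $3^m$ and width at least $M$. This contradicts $M>3^mc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(1)]
For each integer $D\ge1$ let $W_D$ be given by Lemma~\ref{none} for $\nu=D|\cdot|$. Take a tree-decomposition of $W_D$ of width at most $w=(M+1)^m+2m$. By duplicating bags we may assume that its tree has degrees at most $3$, and that the edges of $W_D$ are assigned to distinct nodes whose bags contain them.

For an integer $\lambda\ge1$ form a graph $H_{D,\lambda}$ with unit edges as follows. Replace each vertex $u$ by a copy of the subtree of nodes whose bags contain $u$. Replace each edge $uv$ by a path of length $\lceil\lambda|\pi(u)-\pi(v)|\rceil$ between the two copies of its node. This graph has degrees at most $4$ and treewidth at most $2w+1$. Pick a vertex $\hat u$ in the tree that replaces $u$. For every edge $uv$ of $W_D$,
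\[
\lambda|\pi(u)-\pi(v)|\le d(\hat u,\hat v)\le\lambda|\pi(u)-\pi(v)|+C_D,
\]
with $C_D$ independent of $\lambda$. The lower bound holds because $\lambda\pi$ induces a $1$-Lipschitz map on $H_{D,\lambda}$.

Let $X$ be the concatenation of the components of all the $H_{D,\lambda}$. It has bounded degree and treewidth, and $\dim_NX=1$. Suppose that $f\colon X\to Y$ satisfies $d(x,y)/A-A\le d(f(x),f(y))\le A\,d(x,y)+A$. For $D\ge3A^2$ and large $\lambda$, the pseudometric $\rho(u,v)=2A\,d(f(\hat u),f(\hat v))/\lambda$ on $W_D$ is $D|\cdot|$-admissible, by Lemma~\ref{hex}. This is a contradiction.
\end{proof}

\subsection{The logarithmic bound}

The argument above treats the directions one after another, which is quantitatively wasteful. In a product with $\R^{n-1}$ we can treat $n$ of them at once by averaging.

\begin{proof}[Proof of Theorem~\ref{lower}(2)]
Fix an integer $M>4c(n+1)+8$ and put $M'=(4n+2)M$. For an integer $D\ge2$ put
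\begin{gather*}
J=\lfloor\log_2D\rfloor+1,\quad K=4n^2MD,\quad r=6nMDK,\quad m_i=(M'/2)^{J-i},\\
r_i=m_ir,\quad R=M'r_0,\quad l_i=R/(M')^i,\quad \Lambda=4DKR^2\qquad(0\le i\le J).
\end{gather*}
Note that $1\le l_J<M'r/D$. These numbers are \emph{polynomial}, meaning at most $D^C$ with $C$ depending only on $n$ and $c$. Write vectors of $\R^n$ as $(v,t)$ with $t\in\R$. Let $\mathcal K=\{(v,t):t\ne0,\ |v|\le K|t|\}$, and let $\Theta$ be the set of slopes $v/t$ of the integer vectors in $\mathcal K$ of norm at most $2R$.

\emph{Step 1: the space.} For $\beta\in\{1,\dots,r\}^n$ we build a graph $W_\beta$ with a function $h$ on its vertices. Start with one \emph{vertical} edge of depth $0$, on which $h=0$. For every vertical edge $uu'$ of depth $i<J$, add the nearest-neighbor graph on the box $\{0,\dots,M\}^n\times\{0,\dots,M'\}$, identifying $(0,0)$ with $u$ and $(0,M')$ with $u'$. On this box put $h(a,k)=h(u)+m_i\sum_ja_j\beta_j$. Its edges in the last direction are vertical of depth $i+1$, and the others are \emph{horizontal}. A vertical edge of depth $i$ has length $l_i$, and the length of a horizontal edge is the difference of $h$ at its ends.

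Let $W$ be the disjoint union of the $W_\beta$. It has polynomial size, its treewidth is bounded independently of $D$, and $0\le h\le R$. Define the polynomial numbers $N$, $1/\delta$ and $P$ by
\[
N=(|V(W)|+|E(W)|)\,|\Theta|\,(2R+1)^n,\quad \delta=\frac1{8\Lambda^2N},\quad P=\frac{|\Theta|D^2K^2}{\delta}+1.
\]

The graph $\Gamma^D$ starts from one edge, the \emph{carrier} of generation $0$, along which $h$ increases by its length $D(2\Lambda)^P$. To each carrier $xy$ of generation less than $P$, with $h(y)-h(x)=2\Lambda\tau$, attach a copy of $W$ scaled by $\tau$. Extend $h$ to the copy as $h(x)+\Lambda\tau+\tau h$. The lengths of the edges that join the copy to $x$ and $y$ are the differences of $h$. These edges and the horizontal edges of the copy are the carriers of the next generation, the \emph{children} of $xy$. Always $\tau\ge D$.

The function $h$ is $1$-Lipschitz, so carriers are geodesics and attachments create no shortcuts. Vertical edges of depth $0$ are geodesics too. Indeed, they are geodesics in $W$, and leaving the copy costs at least $(\Lambda-R)\tau\ge l_0\tau$.

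Let $\Gamma$ be the concatenation of the $\Gamma^D$ and let $X=\Gamma\times\R^{n-1}$. The treewidths are bounded and $\dim_N$ is subadditive on products~\cite{LS}, so $\dim_NX\le n$. Choose $C$ with $KD(2\Lambda)^P\le\exp(D^C)$ for all $D$, and let $\alpha=1/(2C)$. Suppose that $f$ satisfies~\eqref{bad}. For large $D$, the pseudometric $\rho=2A(2+D^C)^\alpha\,d(f(\cdot),f(\cdot))$ satisfies
\begin{equation}\label{rho}
\rho\le D\max(d,1),\qquad\text{and}\qquad\rho\ge d\ \text{ whenever }D\le d\le\exp(D^C).
\end{equation}
Fix such a $D$.

\emph{Step 2: a carrier of almost maximal energy.} Let $\mathbb E_z$ be a translation invariant mean on the bounded functions on the abelian group $\R^{n-1}$. The \emph{energy} of a carrier $xy$ with $h(y)-h(x)=l>0$ is
\[
\sum_{\theta\in\Theta}\mathbb E_z\,\frac{\rho((x,z),(y,z+l\theta))^2}{l^2}\ \in\ [0,\,|\Theta|D^2K^2].
\]
By the choice of $P$, there is a carrier $xy$ of generation less than $P$ whose energy is exceeded by at most $\delta$ by that of each child. Rescale $d$, $\rho$ and the coordinates so that $\tau=1$, $h(x)=-\Lambda$ and $h(y)=\Lambda$. We still have $\rho\le D\max(d,1)$. The \emph{speed} of the line $t\mapsto(z+t\theta,t)$ is
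\[
\sigma(z,\theta)=\rho((x,z-\Lambda\theta),(y,z+\Lambda\theta))/(2\Lambda).
\]

Consider a path $xpy$ or $xpp'y$ of children along which $h$ increases. Lift it along the line by $u\mapsto(u,z+h(u)\theta)$. Let $2\Lambda t_i$ be the lengths of its edges, and let $2\Lambda t_i\sigma_i$ be the $\rho$-lengths of their lifts. With $\sigma=\sigma(z,\theta)$ we have $\sum t_i=1$ and $\sigma\le\sum t_i\sigma_i$, so
\[
\sum t_i(\sigma_i-\sigma)^2\le\sum t_i\sigma_i^2-\sigma^2.
\]
After summing over $\theta\in\Theta$ and applying $\mathbb E_z$, the right side is at most $\delta$. So for each path and each $\theta\in\Theta$, the sum of the squares of the \emph{errors} $2\Lambda t_i(\sigma_i-\sigma)$ has mean at most $4\Lambda^2\delta=1/(2N)$.

Sum this over all paths, and over the lines with slope in $\Theta$ through the points $(z_0+\zeta,t)$, where $(\zeta,t)\in\Z^n$ has norm at most $R$. There are at most $N$ terms, so for some $z_0$ all these errors are at most $1$ in absolute value. Translate so that $z_0=0$. For $(v,t)\in\mathcal K$ put $\psi(v,t)=|t|\,\sigma(0,v/t)$. By~\eqref{rho},
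\[
|w|\le\psi(w)\le D|w|\qquad(w\in\mathcal K).
\]
The lines just considered have $|z|\le2KR$, so their speeds differ from $\sigma(0,\theta)$ by at most $2DKR/\Lambda=1/(2R)$.

Call $(p,\zeta)$ \emph{marked} if $p$ lies in the copy of $W$ attached to $xy$, $\zeta\in\Z^{n-1}$ and $|\zeta|\le R$. Its \emph{shadow} is $(\zeta,h(p))$. If the shadows of marked points $q=(p,\zeta)$ and $q'=(p',\zeta')$ differ by $w\in\mathcal K$, then
\begin{equation}\label{shadow}
\rho(q,q')\ge\psi(w)-3,\qquad\text{and}\qquad\rho(q,q')\le\psi(w)+2\ \text{ if $pp'$ is horizontal}.
\end{equation}
To see this, assume $h(p)<h(p')$ and use the line through the two shadows. The upper bound comes from the path $xpp'y$. For the lower bound, subtract the $\rho$-lengths of the lifts of $xp$ and $p'y$ from the distance between the lifts of $x$ and $y$.

\emph{Step 3: an adapted basis.} Choose $e_1,\dots,e_n\in\mathcal K$ with $\psi(e_j)=1$ and positive last coordinates, so that $|\det(e_1,\dots,e_n)|$ is at least half of its supremum over such choices. By Cramer's rule the dual basis satisfies $|\xi_j|\le2\psi$ on $\mathcal K$. Writing $(v,t)=(v,1)+(t-1)(0,1)$ for $|(v,t)|\le1$, we get $|\xi_j|\le6D|\cdot|$ on $\R^n$. Expanding $(0,1)$ in the basis shows that some $e_{j_0}$ has last coordinate at least $1/(2nD)$.

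Round the last coordinate of $re_j$ up and the others towards zero. We obtain $b_j=(v_j,\beta_j)\in\mathcal K\cap\Z^n$ with $|b_j|\le r$ and $|b_j-re_j|\le1$. From $|\sigma(0,\theta)-\sigma(0,\theta')|\le D|\theta-\theta'|+D/\Lambda$ we get
\begin{equation}\label{basis1}
\psi(b_j)\le r+DK+D(1+K)+1\le2r-2.
\end{equation}
If $w=\sum a_jb_j\in\mathcal K$ with all $|a_j|\le M$, then for each $j$
\begin{equation}\label{basis2}
2\psi(w)\ge|\xi_j(w)|\ge r|a_j|-6DnM\ge r(|a_j|-1).
\end{equation}

\emph{Step 4: descent along vertical edges.} We work in $W_\beta$ for this $\beta$. We claim that for each $i\le J$ there are a vertical edge $uu'$ of depth $i$ and $\zeta\in\Z^{n-1}$ with $|\zeta|\le nM\sum_{k<i}r_k$ such that
\[
\rho((u,\zeta),(u',\zeta))\ge M'r_i .
\]
For $i=0$ this follows from~\eqref{rho}, since $l_0=M'r_0$. Assume the claim for some $i<J$. Lift the box of $uu'$ to a grid of marked points, by giving the vertex $(a,k)$ the second coordinate $\zeta+m_i\sum a_jv_j$. By~\eqref{shadow} and~\eqref{basis1}, its horizontal edges have $\rho$-length at most $2r_i$. Hence its two faces in the vertical direction are at distance at least $(M'-4nM)r_i=2Mr_i$.

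Let $q,q'$ lie on opposite faces in a direction $j\le n$. Either $q'$ or a neighbor of $q'$ in direction $j_0$ has a shadow that differs from that of $q$ by a vector $m_iw$, where the last coordinate of $w$ has absolute value at least $\beta_{j_0}/2\ge r/(4nD)$. Since $|w|\le nMr$, we have $w\in\mathcal K$. Also $w=\sum a_kb_k$ with $|a_k|\le M$ and $|a_j|\ge M-1$. By~\eqref{shadow} and~\eqref{basis2},
\[
\rho(q,q')\ge(M/2-1)r_i-3-2r_i\ge(M/2-4)r_i.
\]
So the width of the grid exceeds $2c(n+1)r_i$. By Lemma~\ref{hex} its step exceeds $2(n+1)r_i$. Therefore one of its vertical edges has $\rho$-length greater than $2r_i=M'r_{i+1}$. This proves the claim.

For $i=J$ the claim and~\eqref{rho} give $M'r\le Dl_J$, which is false.
\end{proof}

\end{document}
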